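\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{Revenue Maximization with Private ROI Constraints:\\
Optimal Pricing and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A bidder with a return-on-investment (ROI) constraint rejects any outcome
whose price is too large a share of its value. When valuations and ROI
constraints are both private, Zhuang et al.\ obtain a $1/\bar r$ fraction
of the optimal truthful revenue, where $\bar r$ is the largest ROI
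constraint. We raise this guarantee to $1-\eps$ by giving a
polynomial-time approximation scheme, and we show that computing the
optimal revenue exactly is \#P-hard. For a single bidder, we determine an
optimal pricing function for every joint distribution of the valuation
and the ROI constraint, which solves the problem they left open. Offering
such pricing functions in sequence earns a $1-1/e$ fraction of the
optimum. Randomization is necessary: the factor $1/\bar r$ is tight for
deterministic mechanisms.
\end{abstract}

\tableofcontents

\section{Introduction}

Advertisers who buy impressions at auction often require a minimum
\emph{return on investment} (ROI): the value they receive must be at least
a given multiple of what they pay \cite{GLP}. The seller typically knows
neither the value nor the multiple. Myerson's theory \cite{Myerson} does
not cover such bidders. Nor is the optimal auction given by the usual
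linear program, because a misreport has to be deterred only when it is
affordable, and this makes the set of truthful mechanisms nonconvex.

Zhuang, Yu, Wang, Wang and Wang \cite{Z} characterized truthfulness in
this fully private setting. Their deterministic mechanisms earn, in the
limit, a $1/\bar r$ fraction of the optimal revenue, where $\bar r$ is the
largest ROI constraint. For one bidder, they found the optimal pricing
function when the valuation is public, and when the ROI constraint is
public and marginal revenue is decreasing. They left the fully private
single-bidder problem open.

We first solve that problem for an arbitrary joint distribution. The
optimal revenue is the final value of the solution of one scalar
differential equation, and an optimal pricing function follows by one
integration (Theorem~\ref{thm:single}). Offering these pricing functions
to the bidders in turn earns a $1-1/e$ fraction of the optimum for every
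$\bar r$ (Theorem~\ref{thm:seq}). Deterministic mechanisms cannot
guarantee more than $1/\bar r$ (Theorem~\ref{thm:gap}).

We then remove the constant-factor loss. Suppose, as in \cite{Z}, that each
bidder's valuation is independent of her ROI constraint. For every fixed
$\eps>0$, we construct an exactly truthful mechanism that earns a $1-\eps$
fraction of the optimum. The construction takes polynomial time for
finitely supported distributions, for any number of bidders and any
$\bar r$ (Theorem~\ref{thm:ptas}). It extends by rounding to the continuous
distributions of \cite{Z} (Corollary~\ref{cor:cont}).

Finally, we show that the exact optimal revenue is \#P-hard to compute,
even with public ROI constraints and three valuations per bidder
(Theorem~\ref{thm:hard}).

\section{Auction Model}\label{sec:model}

We use the model of \cite{Z}. One item is sold to $n$ bidders. Bidder $i$
has a valuation $v_i\in[0,\bar v]$, an ROI constraint $r_i\in[1,\bar r]$,
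and a \emph{cap} $c_i=v_i/r_i$. Her \emph{type} is $t_i=(v_i,c_i)$. Types
are independent across bidders. Unless stated otherwise, the distribution
of each type is arbitrary. In Sections~\ref{sec:single}
and~\ref{sec:seq} we only need $0\le c_i\le v_i\le\bar v$.

An \emph{option} $(x,p)$ consists of an allocation probability $x$ and a
payment $p\ge0$. For $x>0$ its \emph{unit price} is $q=p/x$. The only
option with $x=0$ is the \emph{null option} $(0,0)$. One option is
\emph{smaller} than another if its allocation is smaller. Type $(v,c)$
can \emph{afford} $(x,p)$ if $p\le cx$. Her utility is then $vx-p$, and it
is $-\infty$ otherwise. A \emph{menu} is a set of options that contains
the null option, and a \emph{best} option is one that maximizes utility.

A mechanism assigns an option $(x_i(\mathbf t),p_i(\mathbf t))$ to each
bidder at each profile, with $\sum_ix_i(\mathbf t)\le1$. It is
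\emph{truthful} if it is dominant-strategy incentive compatible and
individually rational. Equivalently, each bidder receives a best option
from a menu that depends only on the other reports. Type $(0,0)$ receives
the null option. We write $\Rev(M)$ for expected revenue, $\OPT$ for its
supremum over truthful mechanisms, and $\OPT_{\det}$ for its supremum over
those with allocations in $\{0,1\}$.

We use two observations throughout. First, multiplying all options of a
menu by a positive constant changes neither affordability nor
preferences. Second, a truthful mechanism on a product of finite type sets
extends to all reports: a bidder chooses from her menu if the other
reports lie in those sets, and receives nothing otherwise. We also need
the following form of the monotonicity properties in \cite{Z}.

\begin{lemma}\label{lem:mono}
\leavevmode
\begin{enumerate}
\item If a type can afford $(x,p)$, and $x'<x$ and $vx'-p'\ge vx-p$, then
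she can afford $(x',p')$.
\item Let $o,o'$ be best options in the same menu for $(v,c),(v',c')$,
where $v\le v'$ and $c\le c'$. If $o'$ is smaller than $o$, then $v=v'$
and both options are best for both types. Otherwise the payment of $o'$ is
at least that of $o$.
\end{enumerate}
\end{lemma}

\section{Pricing Functions}\label{sec:pricing}

A \emph{pricing function} is a continuous, convex, nondecreasing function
$\pi$ on $[0,1]$ with $\pi(0)=0$. It offers the options $(x,\pi(x))$, and
ties go to the largest best option. The next lemma is
\cite[Theorem~7]{Z}. We include a short proof because we apply it without
a bound on $v/c$.

\begin{lemma}[Zhuang et al.]\label{lem:convex}
For every truthful single-bidder mechanism on any set of types, some
pricing function collects at least as much from each of those types.
\end{lemma}

\subsection{Optimal Pricing in the Fully Private Setting}\label{sec:single}

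Let $S(u,q)=\Pr[v\ge u,\ c\ge q]$. At a point $x$ where $\pi$ is
differentiable, a nonzero type buys at least $x$ exactly when
$v\ge\pi'(x)$ and $c\ge\pi(x)/x$. Hence
\begin{equation}\label{eq:rev}
\Rev(\pi)=\int_0^1\pi'(x)\,S\bigl(\pi'(x),\pi(x)/x\bigr)\,dx .
\end{equation}
The unit price $q=\pi(x)/x$ and the marginal price $u=\pi'(x)$ satisfy
$xq'=u-q$. Viewing $q$ as a state and $u$ as a control suggests the
Bellman equation
\begin{equation}\label{eq:ode}
V(0)=0,\qquad
V'(q)=\sup_{u>q}\frac{uS(u,q)-V(q)}{u-q}\quad\text{for almost every }q>0 .
\end{equation}
Geometrically, the graph of $V$ always heads along its tangent to the
revenue curve $u\mapsto uS(u,q)$ of the types who can afford unit price
$q$. The equation ignores the convexity of $\pi$. This turns out to be
harmless, because the point of contact only moves to the right.

\begin{lemma}\label{lem:ode}
Equation~\eqref{eq:ode} has a unique locally absolutely continuous solution
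$V$ on $[0,\infty)$. It is concave, nondecreasing, and constant on
$[\bar v,\infty)$. Let $q^*$ be its least maximizer. For all but countably
many $q\in(0,q^*)$ there is a largest $u=u(q)\in[q,\bar v]$ with
\begin{equation}\label{eq:contact}
uS(u,q)=V(q)+(u-q)V'(q),
\end{equation}
and $u(q)$ is nondecreasing in $q$.
\end{lemma}

With the conventions $1/0=\infty$ and $e^{-\infty}=0$, define
\[
X(q)=\exp\Bigl(-\int_q^{q^*}\frac{dz}{u(z)-z}\Bigr)\quad(0\le q\le q^*),
\qquad q_0=\inf\{q:X(q)>0\}.
\]
The optimal mechanism sells quantity $X(q)$ at unit price $q$.

\begin{theorem}\label{thm:single}
For a single bidder with any type distribution, $\OPT=V(\bar v)$. An
optimal pricing function is given by
\[
\pi^*(X(q))=qX(q)\quad(q_0\le q\le q^*),\qquad
\pi^*(x)=q_0x\quad(0\le x\le X(q_0)).
\]
If the cap distribution is atomless, then also $\OPT=\max_u uS(u,q^*)$.
\end{theorem}

The last identity says that the seller earns the ordinary monopoly revenue
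from the types who can afford the whole item, as if they had no ROI
constraint.

If there are $m$ types and their caps lie among $0=c_0<c_1<\cdots$, then
$V$ is linear on $[c_{j-1},c_j]$ with slope
\begin{equation}\label{eq:euler}
\lambda_j=\sup_{u\ge c_j}\frac{uS(u,c_j)-V(c_{j-1})}{u-c_{j-1}} .
\end{equation}
The optimum is therefore computable with $O(m^2)$ arithmetic operations.

For a continuous example, let $v$ be uniform on $[0,1]$ and let $r$ be
independently uniform on $[1,2]$. Substituting $u=kq$ in \eqref{eq:ode}
gives $V(q)=q-\beta q^2$ up to $q^*=1/(2\beta)$, where
\[
\beta=\min_{k\ge1}\frac{k\,\E\max\{k,r\}}{2k-1}\approx1.218 .
\]
The minimizer is $k\approx1.524$, and $\pi^*(x)=q^*x^k$ earns
$1/(4\beta)\approx0.205$. The best posted price earns $1/6$.

\subsection{Sequential Pricing}\label{sec:seq}

Suppose the seller values unsold supply at $\lambda\ge0$ per unit. This
cost can be absorbed by replacing $(v,c)$ with $(v-\lambda,c-\lambda)$ if
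$c>\lambda$, and with $(0,0)$ otherwise. The shift correlates the
valuation with the ROI constraint, which Theorem~\ref{thm:single} allows.
Let $\Pi_i(\lambda)$ and $\pi_{i,\lambda}$ be the optimal revenue and
pricing function for bidder $i$'s shifted distribution.

\begin{lemma}\label{lem:profit}
The maximum of $\E[p-\lambda x]$ over truthful mechanisms for bidder $i$
alone is $\Pi_i(\lambda)$. It is attained by the pricing function
$\pi_{i,\lambda}(x)+\lambda x$.
\end{lemma}

\begin{definition}[Sequential pricing]
Given an order $1,\dots,n$ of the bidders, let $W_{n+1}=0$ and
$W_i=W_{i+1}+\Pi_i(W_{i+1})$. Bidder $i$ is offered the menu of
$\pi_{i,W_{i+1}}(x)+W_{i+1}x$, multiplied by the allocation probability
that earlier bidders have left unsold.
\end{definition}

\begin{theorem}\label{thm:seq}
Sequential pricing is truthful. For arbitrary type distributions, there is
an order in which it earns at least
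\[
\bigl(1-(1-1/n)^n\bigr)\OPT\ \ge\ (1-1/e)\OPT .
\]
\end{theorem}

The proof reads the order off the functions $\Pi_i$.

\subsection{Revenue Gap of Deterministic Mechanisms}

Lotteries are needed for any guarantee above $1/\bar r$. To see this,
concentrate the distribution of $r$ near $\bar r$ in the next theorem.

\begin{theorem}\label{thm:gap}
For every distribution of $r$ on $[1,\bar r]$ and every $\eps>0$, there is
a single-bidder instance with
$\OPT_{\det}\le(\E[1/r]+\eps)\OPT$ in which $v$ is independent of $r$ and
has a positive density on an interval $[0,\bar v]$.
\end{theorem}

\section{Approximation Scheme}\label{sec:ptas}

With several bidders we cannot appeal to Lemma~\ref{lem:convex}, since
making a menu convex raises allocations and may oversell the item. We
therefore work with general menus. We first describe them by thresholds,
and then treat one bidder, a bounded number of bidders, and any number of
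bidders. Until Corollary~\ref{cor:cont}, all distributions have finite
support and are listed explicitly with rational entries. Constants in
$O(\cdot)$ are absolute.

\subsection{Thresholds and Price Floors}

A menu is \emph{ordered} if its non-null options have unit prices
$q_1<\dots<q_m$ and allocations $x_1<\dots<x_m$. Put $u_1=q_1$. For
$j\ge2$, the \emph{threshold} $u_j>q_j$ is the valuation at which option
$j$ ties with the best earlier option when caps are ignored. The
\emph{parent} $P(j)$ is the last $i<j$ with $u_i\le u_j$.

\begin{lemma}\label{lem:threshold}
\leavevmode
\begin{enumerate}
\item The options assigned by a truthful single-bidder mechanism form an
ordered menu, except that type $(q_1,q_1)$ may receive a fraction of
option $1$.
\item Thresholds are well defined. Option $j$ is best for $(v,c)$ if and
only if $q_j\le c$, $u_j\le v$, and $v\le u_l$ for every $l>j$ with
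$q_l\le c$. Moreover,
\begin{equation}\label{eq:parent}
x_j=x_{P(j)}\,\frac{u_j-q_{P(j)}}{u_j-q_j}\qquad(j\ge2).
\end{equation}
\item Conversely, given $x_1>0$, unit prices $0\le q_1<\dots<q_m$, and
numbers $u_1=q_1$ and $u_j>q_j$ for $j\ge2$, equation~\eqref{eq:parent}
defines an ordered menu with these thresholds.
\end{enumerate}
\end{lemma}

We will exclude low bidders by imposing a floor on unit prices. Simply
deleting the cheap options does not work, since their buyers may move to
much larger options. The next lemma imposes a floor while controlling
every allocation. For a menu, write $U(w)=\max(wx-p)$, where the maximum is
over all its options. We temporarily allow allocations above one.

\begin{lemma}\label{lem:floor}
Let $(x,p)$ be a truthful single-bidder mechanism, let $0<\phi<w_0$, and
put $a=U(\phi)/(w_0-\phi)$. There is a truthful mechanism $(x',p')$ whose
unit prices are all at least $\phi$ and in which $x'(t)\le x(t)+a$ for
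every type. Every type whose unit price exceeded $w_0$ keeps that unit
price and has $x'(t)\ge x(t)$.
\end{lemma}

\subsection{A Bounded Number of Bidders}

The parent relation is a tree, and dynamic programming over this tree
handles upper bounds on the allocations of individual types.

\begin{lemma}\label{lem:capacity}
Consider truthful single-bidder mechanisms with unit prices at least
$\phi$ and with $x(t)\le z(t)$, for a given floor $\phi\ge0$ and given
capacities $z(t)\in[0,1]$. A mechanism in this class that earns a
$1-O(\eps)$ fraction of the supremum revenue of the class can be computed
in time polynomial in the input length and $1/\eps$.
\end{lemma}

The instances to which we reduce arise by conditioning, which preserves
the independence of $v$ and $r$ only piecewise.

\begin{definition}
An instance is \emph{$(k,\eps)$-small} if it has at most $k$ bidders, all
valuations are positive, and each bidder's support is partitioned into at
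most $k$ pieces of two kinds. Conditional on a \emph{product piece}, $v$
and $r$ are independent. Throughout a \emph{high-ROI piece},
$r\ge1/\eps$. Each bidder also has a floor on her unit prices, which
mechanisms for the instance must respect.
\end{definition}

\begin{lemma}\label{lem:small}
For fixed $k$ and $\eps$, a truthful mechanism that earns a $1-O(\eps)$
fraction of the optimal revenue of a $(k,\eps)$-small instance can be
computed in polynomial time.
\end{lemma}

The idea is to show each bidder's competitors a slightly higher type than
her own, taken from a list of bounded length. She still chooses according
to her true type, so incentives are exact, and by monotonicity she takes
essentially no more than was reserved for the higher type. The bidders
then interact only through a table of capacities of bounded size.

\subsection{Any Number of Bidders}

We choose a price $\tau$ that many bidders are likely to afford, and set
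aside a group of bidders to buy any unsold supply at that price. Among the
others, only a bounded number are likely to have high caps.
Lemma~\ref{lem:floor} lets us exclude the rest, and Lemma~\ref{lem:small}
applies to those who remain.

\begin{theorem}\label{thm:ptas}
Fix $\eps>0$. Suppose that $v_i$ and $r_i$ are independent and finitely
supported for every $i$. A truthful mechanism $M$ with
\[
\Rev(M)\ge(1-\eps)\OPT
\]
can be constructed, and evaluated at any profile, in polynomial time. The
polynomial depends only on $\eps$.
\end{theorem}

Rounding extends the guarantee to all the distributions for which
\cite{Z} proves the $1/\bar r$ bound.

\begin{corollary}\label{cor:cont}
Suppose that each $v_i$ is atomless and independent of $r_i$. Applying
Theorem~\ref{thm:ptas} to types rounded to a sufficiently fine grid yields
a truthful mechanism that earns $(1-\eps)\OPT$ on the original instance. If
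the valuation densities are at most $\Lambda/\bar v$, a grid of size
polynomial in $n,\Lambda,\bar r$ and $1/\eps$ suffices.
\end{corollary}

\section{Exact Revenue Maximization}\label{sec:hard}

Without ROI constraints, the optimal revenue is an expected maximum of
independent ironed virtual values and is easy to compute. With them, a
partial allocation can be sold to a low type at no loss of revenue from a
high type. These partial allocations must then be packed into one item.

\begin{theorem}\label{thm:hard}
For every fixed $\bar r>1$, computing $\OPT$ exactly is \#P-hard. This
holds even if ROI constraints are public and every bidder has three
possible valuations.
\end{theorem}

The theorem concerns the value of $\OPT$. It does not exclude an optimal
auction that can be evaluated efficiently at each profile.

\section{Related Work}

The closest work is that of Zhuang et al.\ \cite{Z}, from whom we take the
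valuation--cap representation, the monotonicity properties, the reduction
to convex pricing, and the purchase condition behind \eqref{eq:rev}. Their
Theorem~6 is the $1/\bar r$ guarantee. Their Theorems~8 and~9 solve special
cases of the problem in our Theorem~\ref{thm:single}, and our upper bound
there extends the exact-derivative argument in their proof of Theorem~9.

Lv et al.\ \cite{Lv} first found the optimal single-bidder auction for a
public ROI constraint under decreasing marginal revenue. As described in
\cite{Z}, their journal version also studies deterministic auctions and
revenue approximation with public ROI constraints. We have not seen that
version, and we claim no priority for the public-ROI case of
Theorem~\ref{thm:gap}. Golrezaei et al.\ \cite{GLP} treat ex ante ROI
constraints, and Che and Gale \cite{CG} treat a buyer with a private budget.

Several of our tools have precedents. Given Lemma~\ref{lem:profit}, the
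analysis of sequential pricing is the standard ex ante argument
\cite{CHMS,Yan,AFHH}. Replacing a type by a surrogate with nearly the same
distribution is familiar from Bayesian reductions \cite{HKM}, and Berzack
et al.\ \cite{BOT} use a related relabeling for constrained buyers. Our
surrogates are chosen to dominate the true type, which keeps feasibility
under dominant-strategy incentives. Restricting attention to a few high
bidders goes back to Ronen \cite{Ronen}, and our dynamic program splits a
menu as a Cartesian tree \cite{Vuillemin}. For \#P-hardness of revenue
maximization in other settings, see \cite{DDT,GNR}.

\section{Conclusion}

For one bidder with a private valuation and ROI constraint, a scalar
differential equation determines the optimal revenue and an optimal
pricing function. For many bidders, the optimal revenue is hard to compute
exactly, but truthful mechanisms approach it in polynomial time. The
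degree of our polynomial grows very quickly with $1/\eps$, and we do not
know whether a fully polynomial scheme exists. We also leave open whether
an approximation scheme exists when a bidder's valuation and ROI
constraint are correlated. In that case our guarantee is $1-1/e$.

\appendix

\section{Proofs for Section~\ref{sec:model} (Auction Model)}

\subsection*{Proof of Lemma~\ref{lem:mono}}

The first claim is trivial if $x'=0$. Otherwise
$x'(v-q')\ge x(v-q)\ge0$ and $x'<x$ give $q'\le q$.

For the second, write $o=(x,p)$ and $o'=(x',p')$. Suppose $x'<x$. Type
$(v',c')$ can afford $o$, so $v'(x-x')\le p-p'$. Hence
$vx'-p'\ge vx-p$, strictly if $v<v'$. By the first claim $(v,c)$ can afford
$o'$. Thus $v=v'$ and both types are indifferent. If $x'\ge x$ and $p'<p$,
then $(v,c)$ can afford $o'$ and strictly prefers it, which is impossible.
\qed

\section{Proofs for Section~\ref{sec:pricing} (Pricing Functions)}

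\subsection*{Proof of Lemma~\ref{lem:convex}}

Let $O$ be the closure of the set of assigned options together with the
null option. Let $\pi:[0,\bar y]\to\mathbb R_+$ be the lower boundary of
its convex hull. We may assume $\bar y>0$. Suppose type $(v,c)$ is
assigned $(y,qy)$ with $y>0$. By truthfulness,
\begin{equation}\label{eq:star}
\text{no }(a,b)\in O\text{ satisfies both }b<qa\text{ and }va-b>(v-q)y .
\end{equation}
Since $(\bar y,\pi(\bar y))\in O$, this gives $\pi(\bar y)\ge q\bar y$. As
$\pi(y)\le qy$, some $y'\ge y$ has $\pi(y')=qy'$, and $y'$ is affordable.

The function $vx-\pi(x)$ has a maximizer $a$ with $(a,\pi(a))\in O$. If the
type bought less than $y'$ under $\pi$, concavity would give $a<y'$ and
$va-\pi(a)>(v-q)y'\ge(v-q)\max\{a,y\}$. This contradicts \eqref{eq:star}.
She therefore pays at least $qy'\ge qy$. Finally, multiply the menu by
$1/\bar y$.
\qed

\subsection*{Proof of Lemma~\ref{lem:ode}}

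\paragraph{Step 1: Discrete construction.}
For an unbounded grid $0=c_0<c_1<\cdots$, define a piecewise linear
function by $V(0)=0$ and \eqref{eq:euler}. Letting $u\to\infty$ shows that
$\lambda_j\ge0$. Also $\lambda_1\le1$, and $\lambda_j=0$ if $c_j>\bar v$.
The line extending the $j$th piece lies weakly above $uS(u,c_j)$ for
$u\ge c_j$. Since $S$ is nonincreasing in $q$, it follows that
$\lambda_{j+1}\le\lambda_j$. If $\lambda_j>0$, upper semicontinuity of $S$
shows that the line touches the curve at some point of $[c_j,\bar v]$.

Suppose the grid contains every possible cap, and let
$q\in(c_{j-1},c_j)$. Then $S(\cdot,q)=S(\cdot,c_j)$. On $[c_{j-1},c_j]$ the
curve $uS(u,q)$ is linear and lies weakly below $V$ at both endpoints. So
in this case the piecewise linear function already solves \eqref{eq:ode}.

\paragraph{Step 2: Passage to the limit.}
In general, let the mesh tend to zero. A subsequence converges uniformly to
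a concave, nondecreasing, $1$-Lipschitz function $V$ that is constant on
$[\bar v,\infty)$. Call $q>0$ \emph{ordinary} if $V$ is differentiable at
$q$ and $\Pr[c=q]=0$. All but countably many points are ordinary. At an
ordinary point the discrete slopes converge to $V'(q)$, so
\begin{equation}\label{eq:tangent}
uS(u,q)\le V(q)+(u-q)V'(q)\qquad(u\ge q).
\end{equation}
If $V'(q)>0$, a limit of discrete contact points gives equality at some
$u\in[q,\bar v]$, by upper semicontinuity. For the same reason there is a
largest such $u$.

By \eqref{eq:tangent}, $V'(q)$ is at least the supremum in \eqref{eq:ode}.
Equality is clear if $V'(q)=0$ or $u(q)>q$. Otherwise $q$ lies in
$E=\{z:V(z)=zS(z,z)\}$. All but countably many points of $E$ are limits of
larger points $z\in E$, and along such a sequence
\[
\frac{zS(z,q)-V(q)}{z-q}\ge\frac{V(z)-V(q)}{z-q}\longrightarrow V'(q).
\]
Thus $V$ solves \eqref{eq:ode}.

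\paragraph{Step 3: Uniqueness and monotonicity.}
The right side of \eqref{eq:ode} is nonincreasing in $V(q)$. The squared
difference of two solutions therefore has a nonpositive derivative almost
everywhere, and so it vanishes.

By concavity, $I(q)=V(q)-qV'(q)$ is nondecreasing. For ordinary $q<q^*$,
the point $u(q)$ is the largest maximizer of $g_q(u)=S(u,q)-I(q)/u$ over
$u\ge q$. For ordinary $q<q'<q^*$,
\[
g_q(u)-g_{q'}(u)=\Pr[v\ge u,\ q\le c<q']+\frac{I(q')-I(q)}u
\]
is nonincreasing in $u$. If $u(q)>u(q')$, then $u(q)$ would also maximize
$g_{q'}$, a contradiction.
\qed

\subsection*{Proof of Theorem~\ref{thm:single}}

\paragraph{Step 1: Upper bound.}
Approaching $q$ from the left through ordinary points shows that
\eqref{eq:tangent} holds at every $q>0$, with the left derivative $V'_-$.
Let $\pi$ be a pricing function, and write $q=\pi(x)/x$ and $u=\pi'(x)$.
The function $q$ is nondecreasing and locally Lipschitz on $(0,1)$, and
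$xq'=u-q$. For almost every $x$ with $q>0$,
\[
\frac{d}{dx}\bigl[xV(q(x))\bigr]=V(q)+(u-q)V'_-(q)\ge uS(u,q).
\]
Where $q=0$, both ends of this inequality vanish almost everywhere.
Integrating and using \eqref{eq:rev} gives
$\Rev(\pi)\le V(\pi(1))\le V(\bar v)$. By Lemma~\ref{lem:convex},
$\OPT\le V(\bar v)$.

\paragraph{Step 2: Attainment.}
The function $X$ is continuous and strictly increasing on $[q_0,q^*]$. It
is locally absolutely continuous on $(q_0,q^*]$, where
$(u(q)-q)\,dX=X\,dq$ and hence $d(qX)=u(q)\,dX$. Since $u(q)$ is
nondecreasing and at least $q_0$ there, $\pi^*$ is a pricing function. Its
slope at $X(q)$ is $u(q)$, with countably many exceptions. By
\eqref{eq:rev} and \eqref{eq:contact},
\[
\Rev(\pi^*)=X(q_0)q_0S(q_0,q_0)+\int_{q_0}^{q^*}d(XV)
=V(q^*)+X(q_0)\bigl[q_0S(q_0,q_0)-V(q_0)\bigr].
\]
The last term vanishes if $q_0=0$ or $X(q_0)=0$. Otherwise $1/(u(z)-z)$ is
not integrable on any left neighborhood of $q_0$, so $u(z)-z\to0$ along
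some sequence $z\uparrow q_0$. By \eqref{eq:contact},
$V(z)\le u(z)S(z,z)$. Since $S(z,z)$ is left-continuous, we get
$V(q_0)\le q_0S(q_0,q_0)$. Thus $\Rev(\pi^*)\ge V(q^*)=V(\bar v)$.

Finally, $\max_uuS(u,q)$ is at least $V(q)$ at ordinary $q<q^*$, by
\eqref{eq:contact}. It is at most $V(q)$ at ordinary $q>q^*$, by
\eqref{eq:tangent}. If the cap is atomless, this maximum is continuous in
$q$, which proves the last claim.
\qed

\subsection*{Proof of Lemma~\ref{lem:profit}}

Subtracting $\lambda$ from valuations, caps and unit prices preserves
utility and affordability. Restrict a truthful mechanism to the types with
unit price above $\lambda$, and shift it. Lemma~\ref{lem:convex} then gives
$\E[(p-\lambda x)_+]\le\Pi_i(\lambda)$. Under
$\pi_{i,\lambda}(x)+\lambda x$, a type with $c>\lambda$ buys the same
quantity as its shifted type does under $\pi_{i,\lambda}$. Every other type
has $p-\lambda x=0$.
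\qed

\subsection*{Proof of Theorem~\ref{thm:seq}}

Each menu depends only on earlier reports, so the mechanism is truthful.
By backward induction and Lemma~\ref{lem:profit}, bidders $i,\dots,n$ pay
$yW_i$ in expectation when supply $y$ remains. The revenue is thus $W_1$.

Conditioning on $\mathbf t_{-i}$ and applying Lemma~\ref{lem:profit} gives
$\OPT\le\lambda+\sum_i\Pi_i(\lambda)$ for every $\lambda\ge0$. Each $\Pi_i$
is convex, has slopes in $[-1,0]$, and vanishes at $\bar v$. At a minimizer
$\lambda^*$ of the bound, choose subgradients $-\xi_i\in[-1,0]$ with
$\sum_i\xi_i\le1$, and with equality if $\lambda^*>0$. Put
$P_i=\Pi_i(\lambda^*)+\lambda^*\xi_i$. Then $\sum_iP_i\ge\OPT$ and
$\Pi_i(\lambda)\ge P_i-\lambda\xi_i$ for all $\lambda\ge0$. In particular,
$P_i=0$ if $\xi_i=0$.

Order the bidders by decreasing $P_i/\xi_i$, with $0/0=0$. From
$W_i\ge P_i+(1-\xi_i)W_{i+1}$ we obtain
\[
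W_1\ge\sum_i\frac{P_i}{\xi_i}\cdot\xi_i\prod_{j<i}(1-\xi_j).
\]
Let $s_i=\sum_{j\le i}\xi_j\le1$. The first $i$ weights in this sum add up
to
\[
1-\prod_{j\le i}(1-\xi_j)\ge1-(1-s_i/n)^n\ge\bigl(1-(1-1/n)^n\bigr)s_i .
\]
Summation by parts gives $W_1\ge(1-(1-1/n)^n)\sum_iP_i$.
\qed

\subsection*{Proof of Theorem~\ref{thm:gap}}

Let $\Pr[v\ge z]=(1-z/\bar v)/(1+z)$ on $[0,\bar v]$. In a deterministic
truthful mechanism all winners pay the same price $q$, so the revenue is at
most $q\Pr[v\ge rq]\le\E[1/r]$. Under
$\pi(x)=\sqrt{\bar v}\,x^{\bar r}/\bar r$, the condition $v\ge\pi'(x)$
implies $c\ge\pi(x)/x$. Hence
$\Rev(\pi)=\int_0^1\pi'(x)\Pr[v\ge\pi'(x)]\,dx$. This tends to $1$ as
$\bar v\to\infty$, by bounded convergence.
\qed

\section{Proofs for Section~\ref{sec:ptas} (Approximation Scheme)}

\subsection*{Proof of Lemma~\ref{lem:threshold}}

No type chooses a non-null option if a weakly larger one has a lower unit
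price. If a larger one has the same unit price $q$, only type $(q,q)$ can
choose the smaller. Her utility is then zero, so $q$ is the lowest unit
price. This proves the first claim.

For $j\ge2$, the ratio $x_j(v-q_j)/\max_{i<j}x_i(v-q_i)$ is continuous and
strictly increasing on $[q_j,\infty)$, from $0$ to $x_j/x_{j-1}>1$. So $u_j$
is well defined. Option $j$ weakly beats all earlier options exactly when
$v\ge u_j$, and strictly when $v>u_j$. This gives the description of best
options. In particular, $P(j)$ is best among the first $j-1$ options at
valuation $u_j$, which gives \eqref{eq:parent}.

The third claim follows by induction on $j$. At valuation $u_j$, option $j$
ties with $P(j)$, which is best among the earlier options. Thus
$x_j(u_j-q_j)\ge x_{j-1}(u_j-q_{j-1})$, and so $x_j>x_{j-1}$.
\qed

\subsection*{Proof of Lemma~\ref{lem:floor}}

If $a=0$, no change is needed. Assume $a>0$, and take the ordered menu of
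Lemma~\ref{lem:threshold}.

\paragraph{Step 1: Construct the menu.}
Let $j^*$ be the first option maximizing $w_0x-p$, and let $x^*$ be its
allocation. Translate options $1,\dots,j^*$ by $(a,aw_0)$. This preserves
the differences in $vx-p$ among them and strictly raises their unit
prices. The new unit prices are at least $\phi$, because
\[
\phi(x+a)-(p+aw_0)\le U(\phi)-a(w_0-\phi)=0 .
\]
Let $\theta\in(q_{j^*},w_0)$ be the unit price of the translate of $j^*$.

Call an original option \emph{upper} if its unit price exceeds $\theta$,
and \emph{lower} otherwise. Upper options come after $j^*$, so their
thresholds are at least $w_0$. Let $w$ be the least of these thresholds, or
$w_0$ if there are none. Let $U_-(v)$ be the maximum of $vx-p$ over lower
options, and put $g=U_-(w)/(w-\theta)$. The ratio $U_-(v)/(v-\theta)$ is
nonincreasing for $v>\theta$ and equals $x^*+a$ at $w_0$. Also, $U_-$ has
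slope at least $x^*$ beyond $w_0$. Hence $g\le x^*+a$ and
\begin{equation}\label{eq:floor}
0\le g(v-\theta)-U_-(v)\le a(v-w)\qquad(v\ge w).
\end{equation}

The new menu has two parts. Part I consists of the translated options,
multiplied by $g/(x^*+a)$. Its largest option is $o=(g,\theta g)$. Part II
is the ordered menu that starts with $o$ and continues with the unit prices
and thresholds of the upper options. All unit prices are at least $\phi$.

\paragraph{Step 2: Bound the upper options.}
Let $j$ be upper, and let $h$ be its earliest upper ancestor, possibly $j$
itself. In Part II the parent of $h$ is $o$, and the path from $h$ to $j$ is
unchanged. By \eqref{eq:parent}, the new allocation $x_j'$ satisfies
\[
x_j'/x_j=g(u_h-\theta)/U_-(u_h)\ge1 .
\]
If $u_h=w$, then $x_j'=x_j$. Otherwise take an upper option $l$ with
$u_l=w<u_h$. It cannot precede $h$, whose original parent is lower. It
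cannot lie between $h$ and $j$, where all thresholds are at least $u_h$. So
$l>j$ and $q_j<q_l<w$. At valuation $u_h$, no option on the original path
from $h$ to $j$ beats its parent, so $x_j(u_h-q_j)\le U_-(u_h)$. With
\eqref{eq:floor}, this gives
\[
x_j'-x_j\le a\,\frac{u_h-w}{u_h-q_j}\le a .
\]

\paragraph{Step 3: Assign the types.}
Suppose $v\ge w_0$ and $c\ge\theta$. Then $o$ is best within Part I. If the
type had an upper option, its counterpart is best in Part II by
Lemma~\ref{lem:threshold}, and we assign it. This covers every type whose
unit price exceeded $w_0$. If the type had a lower option, the same lemma
shows that $o$ is best in Part II, and we assign $o$. Since $j^*$ was
affordable and strictly beat all smaller options, $x(t)\ge x^*\ge g-a$.

Every other type either cannot afford the upper options or weakly prefers
$o$ to them and can afford $o$. Assign her the smallest best option among
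Part I and the null option. Suppose this is the image of option $i$. It
suffices to show $x_i\le x(t)$, so suppose $x_i>x(t)$. She can afford the
image of $i$, so $q_i<c$ and her original utility was positive. Her
original option was therefore some $i'<i$, which she weakly preferred to
$i$. By Lemma~\ref{lem:mono}, the image of $i'$ is affordable. It is thus a
smaller best option, a contradiction.
\qed

\subsection*{Proof of Lemma~\ref{lem:capacity}}

Let $m$ be the number of types and put $\delta=\eps/m$. We may assume that
$\eps$ is small and the supremum is positive. Let $Z$ consist of $\phi$ and
all valuations and caps in the support.

\paragraph{Step 1: Bound the precision.}
Fix, for every ordered pair of types, whether the first can afford the
option of the second. All constraints then become weak or strict linear
inequalities. For a feasible pattern, the supremum revenue is the value of
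the linear program with all inequalities weak, so it has polynomial bit
length \cite{Schrijver}. Take the best pattern and require a $1-\eps$
fraction of this value. Maximizing a common slack, capped at one, in the
strict inequalities gives a solution of polynomial bit length.

Its ordered menu has at most $m$ options, each assigned in full to some
type. Hence all $q_j,u_j$ lie in $[\min Z,\max Z]$. For some polynomially
bounded $b$, we have $x_1\ge2^{-b}$ and $\max Z\le2^b$, and distinct numbers
in $Z\cup\{q_j,u_j\}_j$ differ by at least $2^{-b}$.

\paragraph{Step 2: Move to a grid.}
Form $Z'$ by adding to $Z$, inside each gap between consecutive points, all
points at distance $2^{-b}(1+\delta)^s$, $s=0,1,\dots$, from an endpoint. A
point of a gap at distance $d\ge2^{-b}$ from $Z$ then lies in an interval of
length at most $\delta d$ with endpoints in $Z'$.

Each open gap of $Z$ contains at most one interval $[q_j,u_j]$. Indeed, if
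it contained those of $i<j$, every type who can afford $i$ would have
$v\ge c>u_j$ and would not choose $i$. Where a gap contains such an
interval, move $q_j$ to a nearest point of $Z'$. Extend these moves to an
increasing piecewise linear map that fixes $Z$, and apply it to all unit
prices and thresholds. Its slopes lie in $[1-\delta,1+\delta]$. Now every
interval $[q_j,u_j]$ meets $Z'$.

All numbers still have polynomial bit length. Refine $Z'$ to $Z''$ in the
same way, with a larger polynomial in place of $b$. Divide each gap of $Z''$
into $2m+1$ equal parts to obtain a grid $Q$. This grid has polynomial size
and depends only on the input. Move the $q_j,u_j$ lying inside each gap of
$Z''$ to points of $Q$ inside that gap, preserving equalities and strict
inequalities. Each point moves by at most $\delta$ times its distance from
$Z'$. The intervals $[q_j,u_j]$ and $[q_{P(j)},u_j]$ meet $Z'$, so their
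lengths change by a factor in $[1-2\delta,1+2\delta]$.

Rebuild the allocations by \eqref{eq:parent}. Both moves preserve all
comparisons within $Z\cup\{q_j,u_j\}_j$, so parents and best options are
unchanged and the floor is respected. Allocations and payments change by a
factor $1\pm O(m\delta)$. Finally, multiply the menu by a factor
$1-O(m\delta)$ so that $x_1$ is a power of $1+\delta$ and every type
receives at most $(1+\delta)^{-m}z(t)$. Call this the \emph{target menu}. It
earns a $1-O(\eps)$ fraction of the supremum.

\paragraph{Step 3: Decompose the revenue.}
Consider any ordered menu with at most $m$ options, with $q_j,u_j\in Q$ and
$q_1\ge\phi$, and with $x_1\ge2^{-b-1}$ a power of $1+\delta$. Define
estimates $y_j$ from $y_1=x_1$ by recursion \eqref{eq:parent}, rounding up
to a power of $1+\delta$ at each step. Then
$x_j\le y_j\le(1+\delta)^mx_j$.

Let $q_j^+$ be the unit price of the first later option with a smaller
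threshold, or $\infty$ if there is none. Put
\[
R_j=\{(v,c):v\ge u_j,\ q_j\le c<q_j^+\}.
\]
A type lies in $R_j$ exactly when $j$ is affordable, $u_j\le v$, and no
later affordable option has a smaller threshold. By
Lemma~\ref{lem:threshold}, these indices $j$ form the path from option $1$
to her largest best option. An option on the path is best for her exactly
when all later options on it have threshold $v$.

Call the menu \emph{admissible} if, for every $j$, we have $y_j\le1$ and
$y_j\le z(t)$ for all $t\in R_j$ with $v>u_j$. In an admissible menu, assign
each type in $R_1$ the last option on her path with $y_j\le z(t)$. Type
$(q_1,q_1)$ instead receives $\min\{x_1,z(t)\}$ at unit price $q_1$, and
types outside $R_1$ receive nothing. This is truthful and respects the
capacities. Telescoping payments along paths gives the revenue
\[
q_1\,\E\bigl[\min\{x_1,z(t)\}\mathbf 1_{t\in R_1}\bigr]
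+\sum_{j\ge2}x_j\,\frac{u_j(q_j-q_{P(j)})}{u_j-q_{P(j)}}\,
\Pr[t\in R_j,\ z(t)\ge y_j].
\]
Define the \emph{score} by replacing each $x_j$ with $y_j$. All terms are
nonnegative, so the score is within a factor $(1+\delta)^m$ of the revenue.
The target menu is admissible, and this assignment does not lower its
revenue. It therefore suffices to maximize the score.

\paragraph{Step 4: Maximize the score.}
The term and the admissibility condition of option $j$ depend only on
$(q_{P(j)},q_j,u_j,y_j,q_j^+)$. Let $\Gamma_d(q,y,u,q^+)$ be the largest
total score of at most $d$ descendants of an option with unit price $q$ and
estimate $y$. Their unit prices must lie in $(q,q^+)$ and their thresholds
must be at least $u$, while the option at $q^+$, if any, has a threshold
below $u$.

If there are any descendants, let $(q',u')$ be the first among those of
least threshold. It is a child of the given option, which determines its
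estimate $y'$. The later ones are its descendants, and the earlier ones
have thresholds above $u'$. Hence $\Gamma_d(q,y,u,q^+)$ is the maximum of
zero and
\[
\text{term}(q,q',u',y',q^+)+\Gamma_{d'}(q',y',u',q^+)
+\Gamma_{d-1-d'}(q,y,u'',q')
\]
over $0\le d'<d$ and admissible choices with $q<q'<q^+$, $u'\ge u$ and
$u'>q'$. Here $u''$ is the next point of $Q\cup\{\infty\}$ after $u'$. There
are polynomially many states and choices. We finish by maximizing the term
of option $1$ plus $\Gamma_{m-1}(q_1,y_1,q_1,\infty)$ over admissible
$(q_1,y_1)$.
\qed

\subsection*{Proof of Lemma~\ref{lem:small}}

Let $R$ be the optimal revenue of the instance, and let $M=(x,p)$ earn at
least $(1-\eps)R$. Put $\gamma=\eps/k^2$.

\paragraph{Step 1: Form classes.}
A finite, totally ordered probability space can be grouped as follows. Each
point of mass above $\gamma^2$ is a group and is its own \emph{successor}.
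Scan the other points in increasing order, closing a group as soon as its
mass reaches $\gamma$. The successor of a closed group is the next closed
group. The last closed group and the remainder are \emph{exceptional} and
have total mass at most $3\gamma$. On the other groups, the successor map
is injective and moves weakly upward, and each group has at most $1+\gamma$
times the mass of its successor.

In a high-ROI piece, apply this to the conditional distribution of types
ordered by cap. In a product piece, apply it to $v$ in increasing order and
to $r$ in decreasing order, and take products of groups. A product is
exceptional if either factor is. Each bidder's types are thus divided into
$O(k\gamma^{-4})$ \emph{classes}.

For each nonexceptional class, independently draw a surrogate from the
conditional distribution on its successor. Write $\sigma(t)$ for the
surrogate of the class of $t$. It has a weakly higher cap than $t$, and in a
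product piece it also has a weakly higher valuation. Let $D_i$ be bidder
$i$'s distribution. Over the draw of both her type and the surrogates, the
law $\mu_i$ of $\sigma(t_i)$ on the nonexceptional event satisfies
\begin{equation}\label{eq:surrogate}
\mu_i\le(1+3\gamma)D_i,\qquad\|\mu_i\|\ge1-6\gamma .
\end{equation}
In particular, $\min\{\mu_i,D_i\}$ has mass at least $1-9\gamma$.

\paragraph{Step 2: Modify the mechanism.}
If another bidder is exceptional, bidder $i$ receives nothing. Otherwise she
faces the menu of $M$ at $\sigma(\mathbf t_{-i})$. Fix this menu and
suppress the other bidders. Let $(\bar x(t),\bar p(t))$ be the largest best
option of $t$. We assign this option, with one exception. If $t$ is a
nonexceptional type of a product piece and $\bar x(t)>x(\sigma(t))$, we
assign the option that $M$ gives to $\sigma(t)$. By Lemma~\ref{lem:mono},
this is also best for $t$. Call the result $(x',p')$.

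Every nonexceptional type satisfies
\begin{equation}\label{eq:dominated}
(1-\eps)x'(t)\le x(\sigma(t)).
\end{equation}
For product pieces this holds by construction. In a high-ROI piece,
$\sigma(t)=(v',c')$ can afford the option of $t$, so
$v'x(\sigma(t))\ge(v'-c')\bar x(t)\ge(1-\eps)v'\bar x(t)$.

By Lemma~\ref{lem:mono}, $\bar p\ge p$, and
$\bar p(t)\le\bar p(\sigma(t))$ in product pieces. Every nonexceptional type
therefore has
\[
\bar p(t)-p'(t)\le\bar p(\sigma(t))-p(\sigma(t)),
\]
and exceptional types have $p'=\bar p$. Also $\E\bar p\le R$, since the menu
could be offered to bidder $i$ alone. By \eqref{eq:surrogate},
\[
\E p'\ge\E\bar p-(1+3\gamma)\E[\bar p-p]\ge\E p-3\gamma R .
\]
Averaging over the other bidders' surrogates instead of their types loses
at most a further $9k\gamma R$. The total expected loss over all bidders is
at most $12\eps R$. Fix surrogates for which the loss is no larger.

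\paragraph{Step 3: Enumerate capacities.}
Multiply all menus by $(1-\eps)^2$. For each profile $\mathbf C$ of classes,
let $z_i(\mathbf C)$ be the largest allocation of bidder $i$ on it. Then
$\sum_iz_i(\mathbf C)\le1-\eps$. If no class is exceptional, this follows
from \eqref{eq:dominated} and the feasibility of $M$ at the surrogate
profile. Otherwise at most one bidder is served. Rounding each entry up to a
multiple of $\eps/k$ keeps the sum at most one.

The number of such tables depends only on $k$ and $\eps$. For each table,
apply Lemma~\ref{lem:capacity} to each bidder $i$ and each
$\mathbf C_{-i}$, with her floor and the capacities
$z_i(\cdot,\mathbf C_{-i})$. Every table yields a feasible truthful
mechanism. We output the best one, which earns $(1-O(\eps))R$.
\qed

\subsection*{Proof of Theorem~\ref{thm:ptas}}

It suffices to earn $(1-O(\eps))\OPT$ with $\eps=1/L$ for an integer
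$L\ge2$. The following constants depend only on $\eps$:
\[
K=L(L+1),\qquad k_0=K(K+1)L,\qquad J=Kk_0L^3,\qquad
\xi=\frac{\eps^2}{2^Jk_0}.
\]

\paragraph{Step 1: Choose a reserve price.}
Let $\tau\ge0$ be least with $\sum_i\Pr[c_i>\tau]\le K$. If $\tau>0$, then
$\sum_i\Pr[c_i\ge\tau]>K$. We can then greedily form $L$ disjoint
\emph{reserve groups}, in each of which these probabilities sum to at least
$L$. Each group contains a bidder with cap at least $\tau$ with probability
at least $1-e^{-L}\ge1-\eps$. In particular, $\tau\le2\OPT$. If $\tau=0$,
take the groups to be empty.

Call $p_i-\tau x_i$ the \emph{profit} from bidder $i$, and let
$\Pi=\sum_i\Pi_i(\tau)$. We claim that
\begin{equation}\label{eq:Pi}
\Pi\le4K\cdot\OPT .
\end{equation}
Take a profit-maximizing menu for each bidder and keep only the assigned
options with unit price above $\tau$. This does not lower its profit. Offer
these menus in sequence, each multiplied by $y/(2K)$ when supply $y$
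remains. At most $1/2$ is sold in expectation, so $\E y\ge1/2$ at every
step. The revenue is at least $\Pi/(4K)$, which proves \eqref{eq:Pi}.

\paragraph{Step 2: Define the mechanism.}
Put $\alpha_i=\Pr[c_i>\tau]+\Pi_i(\tau)/\Pi$, with $0/0=0$, so that
$\sum_i\alpha_i\le K+1$. Let $\hat r$ be $r$ rounded up to a power of
$1+\xi$ if $r<L$, and let $\hat r=r$ otherwise. Put $s_i=v_i/\hat r_i$. For
$v_i>0$ we have $s_i\le c_i<(1+\xi)s_i$.

Given a reserve group $B$ and a \emph{level} $\ell\in\{1,\dots,J\}$, define
\[
\tau_i=\min\{z\ge0:\Pr[s_i>z]\le2^\ell\alpha_i\},\qquad
\phi_i=(1+\xi)\tau_i,\qquad k=2^\ell k_0 .
\]
Note that $\tau_i\le\tau$. A bidder $i\notin B$ is \emph{active} if
$s_i>\tau_i$. An inactive bidder has type $(0,0)$ or a cap below $\phi_i$.

For each possible active set $A$ with $|A|\le k$, form an instance $I_A$ from
the bidders in $A$, conditioned on being active and given the floors
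$\phi_i$. If $\tau>0$, add a dummy bidder of known type $(\tau,\tau)$. For
$|A|>k$, let $I_A$ contain only the dummy, if there is one. The active types
with $r<L$ and a given value of $\hat r$ form a product piece, since
activity then means $v>\tau_i\hat r$. The other active types form a high-ROI
piece. So $I_A$ is $(k',\eps)$-small for some $k'$ depending only on $\eps$.

The mechanism determines $A$ from the reports and runs the solution of $I_A$
given by Lemma~\ref{lem:small}. It then offers all supply not allocated to
$A$ to the members of $B$ in turn, at unit price $\tau$.

This is truthful for the members of $B$. For $i\notin B$, fix the other
reports and consider the menu she would face if active. Active types receive
a best option from it. Its unit prices are at least $\phi_i$, so the null
option is best for inactive types. Thus the mechanism is truthful. Its
revenue is at least
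\begin{equation}\label{eq:sumA}
(1-O(\eps))\sum_A\Pr[A]\,\OPT(I_A).
\end{equation}
There are polynomially many sets with $|A|\le k$, and each has polynomially
many profiles. We can therefore construct the mechanism and compute its
revenue for every pair $(B,\ell)$, and keep the best. It remains to show
that the sum in \eqref{eq:sumA} is at least $(1-O(\eps))\OPT$ for some pair.

\paragraph{Step 3: Find a good group and level.}
Take a truthful mechanism earning at least $(1-\eps)\OPT$. Some reserve
group $B$ pays at most $\eps\OPT$. Fixing its types suitably gives a
truthful mechanism $M$ for the other bidders with
\[
\tau+\text{expected profit of }M\ \ge\ (1-2\eps)\OPT .
\]
At level $\ell$, let $y_i^\ell(\mathbf t_{-i})=U(\tau_i)/\tau_i$, where $U$
refers to bidder $i$'s menu in $M$. Put $y_i^\ell=0$ if $\tau_i=0$.

Every type with $c\ge\tau_i$ receives at least $y_i^\ell$. Indeed, if
$y_i^\ell>0$, she can afford the option $(x,qx)$ attaining $U(\tau_i)$, and
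so
\[
v\,x_i(t,\mathbf t_{-i})\ge x(v-q)\ge vx(1-q/\tau_i)=vy_i^\ell .
\]
Couple each $t_i$ with a uniform $\omega_i\in[0,1]$, independently across
bidders, so that $s_i$ is nonincreasing in $\omega_i$. If $\tau_i>0$, then
$\Pr[s_i\ge\tau_i]>2^\ell\alpha_i$. Bidder $i$ thus receives at least
$y_i^\ell$ whenever $2^{\ell-1}\alpha_i<\omega_i\le2^\ell\alpha_i$. These
events are disjoint across levels and independent of $\mathbf t_{-i}$. Since
there is only one item,
\[
\sum_{\ell=1}^J2^{\ell-1}\sum_{i\notin B}\alpha_i\,\E y_i^\ell\le1 .
\]
Fix a level with $\sum_{i\notin B}\alpha_i\E y_i^\ell\le2^{1-\ell}/J$.

\paragraph{Step 4: Impose the floors.}
Offer bidder $i$ nothing if at least $k$ other bidders are active or if
$y_i^\ell>\eps^2/k$. Both events depend only on $\mathbf t_{-i}$, and each
removed menu had expected profit at most $\Pi_i(\tau)\le\alpha_i\Pi$. The
expected number of active bidders is at most $2^\ell(K+1)$. By Markov's
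inequality and \eqref{eq:Pi}, the loss is at most
\[
\sum_{i\notin B}\Pi_i(\tau)\Bigl(\frac\eps K+kL^2\,\E y_i^\ell\Bigr)
\le\Pi\Bigl(\frac\eps K+\frac{2k_0L^2}J\Bigr)\le12\eps\OPT .
\]

Apply Lemma~\ref{lem:floor} to every remaining menu with $\tau_i>0$, using
$\phi_i$ and $w_0=(1+\eps)\phi_i$. Since $U(\phi_i)\le U(\tau_i)+\xi\tau_i$,
\[
a\le(y_i^\ell+\xi)/\eps\le2\eps/k .
\]
Now only active bidders are served, and nobody is served if more than $k$
are active. Hence $\sum_i(x_i'-x_i)_+\le2\eps$ at every profile.

The profit from bidder $i$ falls by at most
$3\eps\tau x_i+\tau(x_i'-x_i)_+$. This is clear if her unit price exceeded
$w_0$, as it is then unchanged and $x_i'\ge x_i$. Otherwise her old profit
was at most $(w_0-\tau)x_i\le(\tau_i-\tau+3\eps\tau)x_i$, and her new profit
is at least $(\tau_i-\tau)x_i'$, where $-\tau\le\tau_i-\tau\le0$. The total
loss is at most $5\eps\tau\le10\eps\OPT$.

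Divide all menus by $1+2\eps$. The resulting mechanism is feasible and
truthful, it respects the floors, and $\tau$ plus its expected profit is at
least $(1-O(\eps))\OPT$. Condition on the active set $A$, fix the inactive
types at their most profitable values, and sell the remaining supply to the
dummy at unit price $\tau$. This shows that
$\OPT(I_A)\ge\tau+\E[\text{profit}\mid A]$. Averaging over $A$ completes the
proof.
\qed

\subsection*{Proof of Corollary~\ref{cor:cont}}

Let $0<\delta<1$ and $\theta=1+\delta$. Let $\omega$ be the largest
probability that any $v_i$ gives to an interval of length $3\delta\bar v$.
Call $v$ \emph{small} if $v\le\delta\bar v$. Round a small $v$ to zero, and
round any other $v$ to the largest number $\bar v\theta^{-j}$ strictly below
it. Round $r$ up to the next power of $\theta$ or to $\bar r$, whichever is
smaller. Write $t^-$ for the rounded type. Rounded valuations and ROI
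constraints remain independent.

Write $t\prec t'$ if $v<v'$ and $c\le c'$. By Lemma~\ref{lem:mono},
allocations and payments under a fixed menu are monotone in this order. If
$v$ is not small, then
\[
\theta^{-2}t\prec t^-\prec t\prec\theta^2t^-\prec\theta^2t .
\]
For fixed $r$, the payment is monotone in $v$, and all payments below are at
most $4\bar v$. Multiplying a bidder's type by $\theta^{\pm2}$ therefore
changes her expected payment under a fixed menu by $O(\bar v\omega)$.

Given a truthful mechanism for the original instance, draw a surrogate for
each rounded type from the conditional law of $t$ given $t^-$. Give bidder
$i$ the option of $t_i^-$ against the other bidders' surrogates. This is
truthful, and it is feasible by monotonicity. Averaging over surrogates
shows that the rounded instance has optimum at least
$\OPT-O(n\bar v\omega)$.

Conversely, take the mechanism of Theorem~\ref{thm:ptas} for the rounded
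instance, with error $\eps/2$, and multiply its types and payments by
$\theta^2$. Let bidder $i$ choose from its menu at
$\theta^2\mathbf t^-_{-i}$, unless another bidder reports a small valuation,
in which case she receives nothing. This is truthful. It is feasible because
$t_i\prec\theta^2t_i^-$ for all $i$ when no valuation is small, and at most
one bidder is served otherwise. Since $\theta^2t^-\prec\theta^2t$, it earns
at least $(1-\eps/2)\OPT-O(n^2\bar v\omega)$.

Atomlessness gives $\OPT>0$ and $\omega\to0$ as $\delta\to0$. Under the
density bound, $\omega\le3\Lambda\delta$, and posting the price
$\bar v/(2\Lambda\bar r)$ shows that $\OPT\ge\bar v/(4\Lambda\bar r)$. So
$\delta$ of order $\eps/(n^2\Lambda^2\bar r)$ suffices.
\qed

\section{Proofs for Section~\ref{sec:hard} (Exact Revenue Maximization)}

\subsection*{Proof of Theorem~\ref{thm:hard}}

Let $w_1,\dots,w_n\in(0,1-1/\bar r]$ and $0<\delta<1$. Bidder $i$ has the
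public ROI constraint $r_i=1/(1-w_i)$. Her cap is $0$, $1$ (\emph{middle}) or
$1/\delta$ (\emph{high}), with probabilities $(1-\delta)/2$, $(1-\delta)/2$
and $\delta$. Write $w(A)=\sum_{i\in A}w_i$ and
\[
\Psi=2^{-n}\sum_{A\subseteq\{1,\dots,n\}}\min\{1,w(A)\}.
\]
We show that $|\OPT-n-\Psi|\le n(n+1)\delta$.

\paragraph{Step 1: Upper bound.}
Fix the other reports, and let $x$ be the allocation of bidder $i$'s middle
type. That type pays at most $x$. The high type can afford its option, and
so pays at most $\min\{1/\delta,\ 1+r_i(1-x)/\delta\}$. Since
$r_i(1-w_i)=1$, bidder $i$'s expected payment is at most
\[
\frac{1-\delta}2x+1+\delta-(x-w_i)_+
\le1+\delta+\frac{1-\delta}2\min\{x,w_i\}.
\]
Let $A$ be the random set of middle bidders. Averaging and summing gives
\[
\OPT\le n+n\delta+\E\min\{1,w(A)\}\le n+n\delta+\Psi .
\]

\paragraph{Step 2: Lower bound.}
Offer bidder $i$ nothing if another bidder is high. Otherwise offer the
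options $(1,1/\delta)$ and $(y_i,y_i)$, where
$y_i=w_i/\max\{1,w(A\cup\{i\})\}$. This menu does not depend on her report.
The middle type takes the second option. The high type takes the first,
because $(r_i-1)/\delta=w_ir_i/\delta\ge y_i(r_i/\delta-1)$. The allocation
is feasible, and the revenue is at least
$(1-\delta)^n(n+\Psi)\ge n+\Psi-n(n+1)\delta$.

\paragraph{Step 3: Reduction.}
Given positive integers $a_1,\dots,a_n,b$, counting the sets $A$ with
$a(A)>b$ is \#P-hard \cite{DF}. We may assume $a_i\le(1-1/\bar r)b$. Indeed,
add $h=\lceil\bar r/(\bar r-1)\rceil$ items of size $W=1+\sum_ia_i$ and
replace $b$ with $b+hW$. This does not change the count.

For $w_i=a_i/b$, the number $b2^n\Psi=\sum_A\min\{b,a(A)\}$ is an integer.
It can therefore be recovered from $\OPT$ once $1/\delta>2n(n+1)b2^n$, and
such a $\delta$ has polynomial bit length. Repeating this with $b+1$ and
subtracting gives the required count.
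\qed

\end{document}
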